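\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\newcommand{\hn}{\hat{\mathfrak{n}}}
\newcommand{\hu}{\hat{\mathfrak{u}}}
\newcommand{\hp}{\hat{\mathfrak{p}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ad}{\operatorname{ad}}
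\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Adm}{\mathrm{Pr}^\mu_k}

\title{\bf Twisted representations of affine vertex operator algebras at admissible levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L_k$ be a simple affine vertex operator algebra of admissible level and let $g$ be any automorphism of it. We classify the irreducible highest weight $g$-twisted $L_k$-modules and prove that the twisted category $\mathcal O$ is semisimple. This establishes the twisted Adamovi\'c--Milas conjecture proposed by Kanade. We also show that the $g$-twisted Zhu's algebra is a finite product of simple algebras, and that its module category is equivalent to the category of all lower bounded $g$-twisted modules. At no other noncritical level is category $\mathcal O$, in the form used here, semisimple for all $g$.
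\end{abstract}

\section{Introduction}

An orbifold conformal field theory is assembled from the twisted modules for a vertex operator algebra. The first questions about it are therefore which twisted modules exist and whether they are completely reducible. For the simple affine vertex operator algebra $L_k=L_\g(0,k)$, the automorphisms come from the simple Lie algebra $\g$. Most have infinite order, and many are not semisimple. Twisted modules in this generality were introduced by Huang \cite{H} and developed by Bakalov \cite{B} and by Huang and Yang \cite{HY}.

When $k$ is a positive integer, both questions were answered by Li \cite{L1} for automorphisms of finite order and by Yang \cite{Y} for general automorphisms. The lower bounded twisted modules are the direct sums of standard modules for a twisted affine Lie algebra.

The positive integers are special cases of the admissible levels $k=-h^\vee+p/q$ of Kac and Wakimoto \cite{KW}. Adamovi\'c and Milas \cite{AM} conjectured that at these levels the untwisted $L_k$-modules in category $\mathcal O$ are completely reducible. Arakawa \cite{A1} proved this and classified the irreducible ones, and Arakawa and van Ekeren \cite{AE} determined Zhu's algebra; see also \cite{AEL}. Twists by inner automorphisms can be reduced to the untwisted case, but twists by outer automorphisms cannot. Kanade \cite{Ka} treated the diagram automorphism of $\fsl_{2l+1}$ at the level $-l-\frac12$, using explicit singular vectors. He proposed that the Adamovi\'c--Milas conjecture should hold for all twisted affine Lie algebras and all admissible levels. To our knowledge this has remained open.

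In the present paper we prove it, and we extend the main theorems of \cite{Y} to all admissible levels. Let $\mu\ne1$ be a diagram automorphism. Let $\rho_0$ be the Weyl vector of $\g^\mu$, and let $\bar P$ be the restriction of the weight lattice of $\g$ to the Cartan subalgebra of $\g^\mu$. We show in Theorem \ref{class} that the irreducible module of highest weight $\lambda$ and level $k$ is a $\mu$-twisted $L_k$-module if and only if
\[
\lambda\ \text{is regular dominant and}\quad \lambda\in(p-1)\rho_0+\tfrac1q\bar P .
\]
For every automorphism $g$ we then prove that the twisted category $\mathcal O$ is semisimple (Theorem \ref{ss}) and that the twisted Zhu's algebra is a finite product of simple algebras (Theorem \ref{zhu}). We further prove that taking the top space is an equivalence from all lower bounded $g$-twisted modules to all modules for this algebra (Theorem \ref{equiv}). To our knowledge the last statement is new in this generality even for $g=1$. As consequences, we find exactly when the lower bounded category is semisimple at an admissible level, we show that the range of levels is optimal, and we disprove Conjecture 6.8 of \cite{Y} as stated. We do not study outer automorphisms at non-admissible levels.

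Several ideas are borrowed. The use of non-integral reflections and of semi-infinite restriction follows \cite{A1}. The vanishing of self-extensions is in the spirit of Gorelik and Kac \cite{GK}. The use of Harish-Chandra bimodules for Zhu's algebra follows \cite{AE}. The main new tool is Proposition \ref{trans}, a version of Jantzen's translation principle \cite{J} for twisted $L_k$-modules, related to the functors of Frenkel and Malikov \cite{FM}. It produces twisted modules, and it also bounds their highest weights in terms of untwisted ones. No formula for a singular vector is needed.

The paper is organized as follows. Sections 2 and 3 recall logarithmic twisted modules and affine vertex operator algebras. Section 4 describes Zhu's algebra for a general automorphism by means of a parabolic subalgebra. Section 5 develops reflections and translations of highest weights. Sections 6 and 7 contain the main results, for diagram automorphisms and for general automorphisms respectively.

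\section{Logarithmic twisted modules}

Let $V$ be a vertex operator algebra with an automorphism $g$. Two logarithmic fields $a,b$ are local if $(z_1-z)^N[a(z_1),b(z)]=0$ for some $N$. Their $n$-th product is zero for $n\ge N$, and otherwise is
\begin{equation}\label{prod}
(a_{(n)}b)(z)=\frac{\partial_{z_1}^{N-1-n}}{(N-1-n)!}\Big((z_1-z)^Na(z_1)b(z)\Big)\Big|_{z_1=z}.
\end{equation}
Mutually local fields generate a vertex algebra under these products \cite[Theorem 3.7]{B}.

\begin{defn}[\cite{B}, with $\varphi=g^{-1}$]
A \emph{$g$-twisted $V$-module} is a vector space $W$ with a linear map $u\mapsto Y(u,z)$ from $V$ to mutually local logarithmic fields on $W$. This map sends $\mathbf 1$ to the identity, preserves all $n$-th products, and satisfies $Y(gu,e^{2\pi i}z)=Y(u,z)$.
\end{defn}

The modules of \cite{H,HY,Y} are examples. We do not include their gradings or an action of $g$ on $W$ in the data. By \eqref{prod}, the annihilator $\Ann W=\{u\mid Y(u,z)=0\}$ is an ideal of $V$.

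\begin{lemma}\label{cancel}
Let $a,b$ be local fields whose exponents lie in $\frac1r\Z$. If $a(z)w=0$, then $a(z_1)b(z)w=0$.
\end{lemma}
\begin{proof}
Locality gives $(z_1-z)^Na(z_1)b(z)w=0$. Multiplication by $z_1-z$ is injective on $W((z_1^{1/r}))((z^{1/r}))$.
\end{proof}

For $x\in V$ of weight one, Li's operator is
\[
\Delta(x,z)=z^{x_{(0)}}\exp\Big(\sum_{n\ge1}\frac{x_{(n)}}{-n}(-z)^{-n}\Big).
\]

\begin{lemma}[cf.\ \cite{L1,L2,H}]\label{delta}
Let $V$ be an affine vertex operator algebra, and let $x$ be a weight one vector with $gx=x$. Replacing $Y(u,z)$ by $Y(\Delta(x,z)u,z)$ is an isomorphism from the category of $g$-twisted modules to that of $ge^{-2\pi ix_{(0)}}$-twisted modules. It preserves annihilators.
\end{lemma}
\begin{proof}
The commutator formula in $V$ gives $\Delta(x,z)Y(u,z_0)=Y(\Delta(x,z+z_0)u,z_0)\Delta(x,z)$. Together with \eqref{prod}, this shows that the new fields preserve $n$-th products. Their monodromy is read off from $z^{x_{(0)}}$. Finally, $\Delta(x,z)$ and its inverse $\Delta(-x,z)$ preserve every ideal.
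\end{proof}

\section{Vertex operator algebras associated to affine Kac--Moody Lie algebras}

Let $\g$ be a finite-dimensional simple Lie algebra with Cartan subalgebra $\h$, weight lattice $P$, highest root $\theta$, Coxeter number $h$, dual Coxeter number $h^\vee$ and lacing number $r^\vee$. Normalize the invariant form by $(\theta,\theta)=2$, and use it to identify $\h$ with $\h^*$. We always assume $\kappa:=k+h^\vee\ne0$. Let $V^k=V_\g(0,k)$ be the universal affine vertex operator algebra, $N_k$ its maximal ideal, and $L_k=V^k/N_k$.

Let $\mu$ be a diagram automorphism of order $r\ge1$. Write $\g_0$ and $\h_0$ for its fixed points in $\g$ and $\h$. Let $l$, $W_0$ and $\rho_0$ be the rank, Weyl group and Weyl vector of $\g_0$. The twisted affine Lie algebra $\hg$ is spanned by a central element $K$ and the elements $a_m$, where $m\in\frac1r\Z$ and $\mu a=e^{2\pi im}a$, with
\[
[a_m,b_n]=[a,b]_{m+n}+m(a,b)\delta_{m+n,0}K .
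\]
A $\mu$-twisted $V^k$-module is the same as a smooth $\hg$-module of level $k$ \cite{L1}. Let $\hn_\pm$ be the standard nilpotent subalgebras, $\hat W$ the Weyl group, and $\alpha_0,\dots,\alpha_l$ the simple roots, where $\alpha_1,\dots,\alpha_l$ are the simple roots of $\g_0$.

For $\lambda\in\h_0^*$, let $M(\lambda)$, $M(\lambda)^\vee$ and $L(\lambda)$ be the Verma module, the contragredient Verma module and the irreducible module of level $k$. The Sugawara operator $L(0)$ acts on a highest weight vector by a scalar determined by $\lambda$, so $\lambda$ determines the full affine weight. For a real root $\beta=\bar\beta+m\delta$ put
\[
n_\beta(\lambda)=\frac{2\big((\lambda+\rho_0,\bar\beta)+m\kappa\big)}{(\bar\beta,\bar\beta)},\qquad s_\beta\circ\lambda=\lambda-n_\beta(\lambda)\bar\beta .
\]
The root $\beta$ is \emph{integral} for $\lambda$ if $n_\beta(\lambda)\in\Z$. The weight $\lambda$ is \emph{regular dominant} if $n_\beta(\lambda)\notin\Z_{\le0}$ for all positive real roots $\beta$.

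Write $\xi\prec\lambda$ if $L(\xi)$ is a subquotient of the maximal proper submodule of $M(\lambda)$. In that case $\xi\neq\lambda$, and by Kac and Kazhdan \cite{KK} there is a chain
\begin{equation}\label{KK}
\lambda=\xi_0,\ \xi_1,\dots,\ \xi_s=\xi,\qquad \xi_j=s_{\beta_j}\circ\xi_{j-1},\quad \beta_j>0,\quad n_{\beta_j}(\xi_{j-1})\in\Z_{>0}.
\end{equation}
In particular, $\xi$ is not regular dominant.

Let $\bar P\subset\h_0=\h_0^*$ be the orthogonal projection of the coweight lattice of $\g$. For simply-laced $\g$ it is the restriction of $P$ to $\h_0$. The extended affine Weyl group $\tilde W=W_0\ltimes\bar P$ acts on weights, with translations $t_\gamma\circ\lambda=\lambda+\kappa\gamma$. We have $\tilde W=\Pi\ltimes\hat W$, where $\Pi$ permutes the simple roots.

For a nonzero quotient $V$ of $V^k$ by a $\mu$-stable ideal, set
\[
Z^\mu(V)=\{\lambda\in\h_0^*\mid L(\lambda)\text{ is a $\mu$-twisted $V$-module}\}.
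\]
The level $k$ is \emph{admissible} if $\kappa\in\Q$ and, for $\mu=1$, the weight $0$ is regular dominant. Equivalently, $\kappa=p/q$ with coprime positive integers $p,q$, where $p\ge h^\vee$ if $(q,r^\vee)=1$ and $p\ge h$ otherwise. We shall use the following known results on untwisted modules.

\begin{thm}\label{known}
Let $k$ be admissible.
\begin{enumerate}
\item[(1)] {\rm(\cite{A1})} The set $Z^1(L_k)$ is finite and consists of regular dominant weights. Their integral root systems form the $\tilde W$-orbit of that of the weight $0$. For simply-laced $\g$, it is the set of all regular dominant weights in $\frac1qP$.
\item[(2)] {\rm(\cite{KW})} For simply-laced $\g$, the ideal $N_k$ is generated by a singular vector of $\h$-weight $(p-h+1)\theta$.
\item[(3)] {\rm(\cite[Theorem 7.5]{A2})} Let $\g$ be simply-laced. Consider a parabolic subalgebra with nilradical $\fm$, whose Levi factor has derived algebra $\fs=\bigoplus_j\fs_j$ with $\fs_j$ simple. Let $\F$ be the fermionic vertex superalgebra generated by $\fm\oplus\fm^*$. Let $Q\in L_k\otimes\F$ be the element whose zero mode is the differential for the semi-infinite cohomology of $\fm[t,t^{-1}]$. Then the usual currents $\hat a=a\otimes\mathbf1+\mathbf1\otimes a^\F$, $a\in\fs$, define a homomorphism
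\[
\bigotimes\nolimits_j L_{\fs_j}(0,k_j)\longrightarrow H(L_k\otimes\F,Q_{(0)}),\qquad k_j+h^\vee(\fs_j)=\kappa .
\]
\end{enumerate}
\end{thm}

\section{Zhu's algebra for general automorphisms}

Let $V$ be a quotient of $V^k$ as above.

\begin{lemma}\label{lift}
Every element of $\tilde W$ is induced by an automorphism of $\hg$ that preserves the annihilators of $\mu$-twisted $V^k$-modules. In particular, $Z^\mu(V)$ is stable under $\Pi$.
\end{lemma}
\begin{proof}
Elements of $W_0$ lift to inner automorphisms of $\g$ commuting with $\mu$, and inner automorphisms preserve all ideals of $V^k$. Let $\gamma\in\bar P$ be the projection of a coweight $\tilde\gamma$. Since $\tilde\gamma-\gamma\in(1-\mu)\h$, the automorphism
\[
\mu e^{-2\pi i\ad\gamma}=\mu e^{2\pi i\ad(\tilde\gamma-\gamma)}
\]
is conjugate to $\mu$ under $\exp\ad\h$. The twist by $\Delta(\gamma,z)$, followed by this conjugation, induces the translation by $\pm\gamma$, the sign depending only on conventions. The automorphism attached to $\pi\in\Pi$ preserves $\hn_+$, and so takes $L(\lambda)$ to $L(\pi\circ\lambda)$.
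\end{proof}

Let $g\in\operatorname{Aut}\g$ have outer class $\mu$. Write its Jordan decomposition as $g=\sigma e^{2\pi i\ad y}$, with $y\in\g^\sigma$ nilpotent. If $\sigma a=e^{2\pi im}a$, let $a_m$ be the coefficient of $z^{-m-1}(\log z)^0$ in $Y(a,z)$, and give it the degree $\operatorname{Re}m$. These modes and $K$ span an affine Lie algebra $\hg[g]$ \cite{B}. Let $\hu_g$ be its part of positive degree. Its part of degree zero is $\fl_g\oplus\C K$ with $\fl_g$ reductive. If $g$ has finite order, then $\fl_g=\g^g$.

\begin{defn}
A $g$-twisted $V$-module $W$ is \emph{lower bounded} if each vector is killed by all products of elements of $\hu_g$ of sufficiently large total degree. We denote the category of these modules by $\CC_g(V)$ and put $\Omega_g(W)=\{w\in W\mid\hu_gw=0\}$. The \emph{$g$-twisted Zhu's algebra} $A_g(V)$ is the quotient of $U(\fl_g)$ by the common annihilator of all the spaces $\Omega_g(W)$.
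\end{defn}

The lower bounded modules of \cite{HY,Y} belong to $\CC_g(V)$. When $g$ has finite order, $A_g(V)$ is the algebra of Dong, Li and Mason \cite{DLM}.

For $J\subsetneq\{0,\dots,l\}$, let $\hp_J=\fl_J\oplus\C K\oplus\hu_J$ be the standard parabolic subalgebra of $\hg$, and let $\hu_J^-$ be the opposite nilradical. Define $\CC_J$, $\Omega_J$ and $A_J$ for $\mu$-twisted $V$-modules as above, using any grading for which $\deg\alpha_i=0$ for $i\in J$ and $\deg\alpha_i>0$ for $i\notin J$. The choice of grading does not matter.

\begin{prop}\label{reduce}
For each $g$ there is a subset $J$, depending only on $\sigma$, and an isomorphism $\hg[g]\cong\hg$ which identifies $\CC_g(V)$, $\Omega_g$, $A_g(V)$ with $\CC_J$, $\Omega_J$, $A_J$. Every pair $(\mu,J)$ arises from an automorphism of finite order.
\end{prop}
\begin{proof}
After an inner conjugation, $\sigma=\mu e^{2\pi i\ad x}$ with $x\in\h_0$ (this follows from \cite[\S7]{St}). Apply Lemma \ref{delta} first with $-x$ and then with $-y$. We have
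\[
\Delta(x,z)a=z^{\ad x}a+k(x,a)z^{-1}\mathbf1 ,
\]
and similarly for $y$. Hence a root vector of $\hg$ for the real root $\bar\beta+m\delta$ becomes, up to an additive scalar, a mode of index $m+\bar\beta(x)$. By Lemma \ref{lift} we may move $\operatorname{Re}x$ into the closed fundamental alcove. Then $J$ is the set of simple roots of degree zero. For the last assertion, take $y=0$ and take $x$ to be a rational point of the corresponding face of the alcove.
\end{proof}

We may therefore apply \cite{DLM} to $A_J$. For an $A_J$-module $N$, let $S_J(N)$ be the largest quotient of $U(\hg)\otimes_{U(\hp_J)}N$ that is a twisted $V$-module. Then
\begin{equation}\label{S}
N\subset\Omega_J(S_J(N)),\qquad S_J(N)/\hu_J^-S_J(N)=N .
\end{equation}
Write $\bar M(\lambda)$ and $\bar L(\lambda)=\Omega_J(L(\lambda))$ for the Verma module and the irreducible module of $\fl_J$. By \eqref{S}, $\lambda\in Z^\mu(V)$ if and only if $\bar L(\lambda)$ is an $A_J$-module.

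The smallest category $\CC_\emptyset$ is our \emph{twisted category $\mathcal O$}. It contains the usual category $\mathcal O$, but $\h_0$ is not required to act semisimply on its objects.

\section{Twisted modules for quotients of $V_\g(0,k)$}

Put $Z=Z^\mu(V)$ and $s_i=s_{\alpha_i}$. For $\lambda\in Z$, let $\Theta_\lambda$ be the set of $\eta\in\h_0^*$ such that $\C[\varepsilon]/(\varepsilon^2)$, with $\h_0$ acting by $\lambda+\varepsilon\eta$, is an $A_\emptyset$-module. This is the tangent space of $\operatorname{Spec}A_\emptyset$ at $\lambda$. Part (1) of the next lemma is the twisted form of the affine Duflo--Joseph lemma of \cite{A1}.

\begin{lemma}\label{refl}
Let $\lambda\in Z$ and $n=n_{\alpha_i}(\lambda)$.
\begin{enumerate}
\item[(1)] If $n\notin\Z_{>0}$, then every $\fl_{\{i\}}$-module with the central character of $\bar M(\lambda)$ is an $A_{\{i\}}$-module. In particular, $s_i\circ\lambda\in Z$.
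\item[(2)] If $n\notin\Z$, then $s_i\Theta_\lambda=\Theta_{s_i\circ\lambda}$.
\item[(3)] If $n\in\Z_{>0}$ and $(\eta,\bar\alpha_i)\ne0$ for some $\eta\in\Theta_\lambda$, then $s_i\circ\lambda\in Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $A_{\{i\}}=U(\fl_{\{i\}})/I$. Let $R$ be $\C$ or $\C[\varepsilon]/(\varepsilon^2)$, with $\h_0$ acting by $\lambda$ or $\lambda+\varepsilon\eta$ respectively. Let $\bar M_R$ be the $\fl_{\{i\}}$-module induced from $R$. By \eqref{S}, $R$ is an $A_\emptyset$-module if and only if it injects into $\bar M_R/I\bar M_R$.

In cases (1) and (2), every nonzero submodule of $\bar M_R$ meets $R$, so the condition is $I\bar M_R=0$. The algebra $U(\fl_{\{i\}})$ is free over its center, and the annihilator of a Verma module is generated by central elements. Hence the annihilator of $\bar M_R$ is generated by the kernel of its $R$-valued central character. This character is unchanged by $s_i\circ$, which proves (1) and (2).

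In case (3), $e_i^nf_i^n\cdot1$ is a nonzero multiple of $\varepsilon$. So $f_i^n\cdot1$ survives in $\bar M_R/I\bar M_R$, and this quotient has $\bar L(s_i\circ\lambda)$ as a subquotient.
\end{proof}

\begin{lemma}\label{simple}
If some weight in $Z$ is not regular dominant, then $n_{\alpha_j}(\lambda)\in\Z_{\le0}$ for some $\lambda\in Z$ and some simple root $\alpha_j$.
\end{lemma}
\begin{proof}
Choose $\lambda\in Z$ and $\beta>0$ with $n_\beta(\lambda)\in\Z_{\le0}$ and with $\beta$ of minimal height. Suppose $\beta$ is not simple, and choose $i$ with $(\beta,\alpha_i)>0$. Then $s_i\beta$ is positive and of smaller height. If $n_{\alpha_i}(\lambda)\in\Z_{>0}$, then
\[
n_{s_i\beta}(\lambda)=n_\beta(\lambda)-\langle\alpha_i,\beta^\vee\rangle n_{\alpha_i}(\lambda)\in\Z_{<0}.
\]
Otherwise $s_i\circ\lambda\in Z$ and $n_{s_i\beta}(s_i\circ\lambda)=n_\beta(\lambda)$. Both cases contradict minimality.
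\end{proof}

We turn to translations. The hyperplanes $n_\beta=0$, for $\beta$ integral for $\lambda$, cut the real affine space $\lambda+\mathbb R\bar P$ into open regions. We call these regions \emph{alcoves}.

\begin{prop}\label{trans}
Let $\g$ be simply-laced, $k$ admissible and $Z=Z^\mu(L_k)$. Let $\lambda\in Z$, $\gamma\in\bar P$ and $\lambda'=\lambda+\gamma$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\lambda'$ is regular dominant;
\item[(b)] $\lambda'$ lies in an alcove whose closure contains $\lambda$.
\end{enumerate}
Then $\lambda'\in Z$ and $|(\gamma,\theta)|\le p-h$.
\end{prop}
\begin{proof}
We first claim that
\begin{equation}\label{norm}
|\lambda'-\xi|>|\gamma|\qquad\text{for all }\xi\prec\lambda .
\end{equation}
The weights $\lambda$, $\lambda'$ and $\xi_j$ in \eqref{KK} have the same integral roots. In case (a), each step of the chain increases $|\lambda'-\xi_j|^2$ by $(\bar\beta_j,\bar\beta_j)\,n_{\beta_j}(\xi_{j-1})\,n_{\beta_j}(\lambda')>0$. In case (b), $\lambda$ is the unique point nearest to $\lambda'$ in its orbit under the integral reflections. This proves \eqref{norm}.

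The restrictions of the fundamental weights of $\g$ form a basis of $\bar P$, and they are positive multiples of the fundamental weights of $\g_0$. So the dominant $W_0$-conjugate of $\gamma$ is the restriction of some dominant $\tilde\gamma\in P$. Let $E$ be the irreducible $\g$-module of highest weight $\tilde\gamma$. Then $\gamma$ is an $\h_0$-weight of $E$ of maximal norm.

Let $\hat E=E[s^{\pm1/r}]$ be the level zero $\hg$-module with $a_m(vs^n)=(av)s^{m+n}$. We grade highest weight modules so that the highest weight vector has degree zero. For a graded weight module $X$ of level $k$, the graded homomorphisms $X\to M(\lambda')^\vee$ are dual to the part $H(X)$ of $X/\hn_-X$ of degree zero and weight $\lambda'$. The functor $H$ is right exact and commutes with direct limits.

The module $M(\xi)\otimes\hat E$ is free over $U(\hn_-)$, with generating space $\hat E$. Hence $H(M(\lambda)\otimes\hat E)\ne0$. By \eqref{norm}, $H(X\otimes\hat E)=0$ for any highest weight module $X$ of highest weight $\xi\prec\lambda$, in any degree. The maximal submodule of $M(\lambda)$ has an increasing exhaustive filtration with such quotients \cite{GL}. Therefore $H(L(\lambda)\otimes\hat E)\ne0$, and there is a nonzero graded homomorphism
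\[
\phi:L(\lambda)\otimes\hat E\longrightarrow M(\lambda')^\vee .
\]

Consider the twisted $V^k$-module $L(\lambda)\oplus M(\lambda')^\vee$. For $v\in E$, define a field on it by
\[
\Phi(v,z)w=\sum_n\phi(w\otimes vs^n)z^{-n}\quad(w\in L(\lambda)),\qquad \Phi(v,z)M(\lambda')^\vee=0 .
\]
Then $[a_m,\Phi(v,z)]=z^m\Phi(av,z)$, and any product of two of these fields is zero. So they are local with each other and with the currents $Y(a,z)$. From \eqref{prod} we obtain
\begin{equation}\label{primary}
Y(a,z)_{(0)}\Phi(v,z)=\Phi(av,z),\qquad Y(a,z)_{(n)}\Phi(v,z)=0\quad(n\ge1).
\end{equation}
Let $\mathcal U$ be the vertex algebra generated by the currents and the fields $\Phi(v,z)$. It receives a homomorphism from $V^k$, and so is an untwisted $V^k$-module.

Let $u\in N_k$. Since $Y(u,z)$ vanishes on $L(\lambda)$, Lemma \ref{cancel} gives $Y(u,z_1)\Phi(v,z)=0$. This has two consequences.

First, $N_k$ annihilates the image of $\phi$. That image contains the socle $L(\lambda')$ of $M(\lambda')^\vee$, so $\lambda'\in Z$.

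Second, $Y(u,z)_{(n)}\Phi(v,z)=0$ for all $n$, by \eqref{prod}. Thus $\Phi(E)$ generates an untwisted $L_k$-module inside $\mathcal U$. By \eqref{primary}, $\Phi(E)\cong E$ is its top space. So $\tilde\gamma\in Z^1(L_k)$, and it is regular dominant by Theorem \ref{known}(1). The untwisted root $-\theta+q\delta$ now gives $(\tilde\gamma,\theta)\le p-h$. Finally, $\theta\in\h_0^*$ is dominant and $W_0$-conjugate to $-\theta$, so $|(\gamma,\theta)|\le(\tilde\gamma,\theta)$.
\end{proof}

\section{Twisted modules for $L_\g(0,k)$: diagram automorphisms}

In this section $\mu\ne1$, so that $\g$ is simply-laced. The level $k=-h+p/q$ is admissible and $Z=Z^\mu(L_k)$. Define
\[
\Adm=\{\lambda\in(p-1)\rho_0+\tfrac1q\bar P\mid\lambda\text{ is regular dominant}\}.
\]

We record the real roots \cite[Chapters 6 and 8]{K}. If $\g$ is not of type $A_{2l}$, then $\bar P$ is the weight lattice of $\g_0$. In this case the numbers $n_\beta(\lambda)$ are
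\[
\langle\lambda+\rho_0,\alpha^\vee\rangle+j\kappa\qquad(\alpha\text{ a root of }\g_0,\ j\in\Z).
\]
In type $A_{2l}$, we have $\g_0=\mathfrak{so}_{2l+1}$ with short roots $\pm\epsilon_i$, and $\bar P=\bigoplus\Z\epsilon_i$, $\theta=2\epsilon_1$. With $x_i=\langle\lambda+\rho_0,\epsilon_i^\vee\rangle$, the numbers $n_\beta(\lambda)$ are
\begin{equation}\label{BC}
\pm x_i+2j\kappa,\qquad\tfrac12(\pm x_i\pm x_{i'})+j\kappa,\qquad\tfrac12\big(\pm x_i+(2j+1)\kappa\big)\qquad(i\ne i',\ j\in\Z).
\end{equation}
Let $\theta_s$ be the highest short root of $\g_0$. These lists show that a weight $\lambda\in(p-1)\rho_0+\bar P$ is regular dominant if and only if
\begin{equation}\label{base}
\lambda\text{ is dominant for }\g_0\quad\text{and}\quad\langle\lambda+\rho_0,\theta_s^\vee\rangle<p .
\end{equation}
In type $A_{2l}$, the inequality comes from the third family in \eqref{BC} when $q$ is odd, and from the first when $q$ is even.

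\begin{lemma}\label{sl3}
If $\g=\fsl_3$, then $Z\subset\Adm$.
\end{lemma}
\begin{proof}
Use $x=x_1$ as a coordinate on weights, so that translations by $\bar P$ become translations by $2\Z$. Let $x\in Z$. The bound in Proposition \ref{trans} reads $|x'-x|\le2p-6$. If $x$ had no integral root, every $x'\in x+2\Z$ would be regular dominant, contradicting this bound.

By \eqref{BC}, the hyperplanes are the points $j\kappa$. The point $j\kappa$ is integral for $x$ exactly when
\[
qx\equiv jp\pmod q\quad(j\text{ even}),\qquad qx\equiv jp\pmod{2q}\quad(j\text{ odd}).
\]
So $qx\in\Z$, and the integral points form an arithmetic progression contained in $x+\Z$. Its step is $p$ if $qx\equiv pq\pmod 2$, and $2p$ otherwise. As $p\ge3$, every alcove contains a point of $x+2\Z$ within distance $2$ of each of its ends.

Let $D$ be the dominant alcove. By Proposition \ref{trans}(a), all points of $D\cap(x+2\Z)$ lie in $Z$, and each is within $2p-6$ of every point of $Z\cap(x+2\Z)$. If the step is $2p$, two points of $D\cap(x+2\Z)$ are at least $2p-4$ apart, a contradiction. So the step is $p$, which means $x\in p+\frac2q\Z$.

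Suppose $x\notin D$. Then $x$ is in the closure of an alcove $D'\ne D$, and $D'\cap(x+2\Z)\subset Z$ by Proposition \ref{trans}(b). The far ends of $D$ and $D'$ again give two points at least $2p-4$ apart. Hence $x\in D$.
\end{proof}

\begin{prop}\label{nec}
For every $\g$, we have $Z\subset\Adm$.
\end{prop}
\begin{proof}
Fix $\lambda\in Z$ and $j\in\{0,\dots,l\}$. Choose a generic real element of $\ker\bar\alpha_j\subset\h_0$. Let $\fm$ be the sum of its positive eigenspaces in $\g$, and let $\fs$ be the derived algebra of its centralizer. Both are $\mu$-stable. Up to inner automorphisms of $\g_0$, the subalgebra $\fs$ corresponds to one $\mu$-orbit of nodes of the Dynkin diagram of $\g$. So it is either $\fsl_2^{\oplus d}$ with $\mu$ permuting the factors cyclically, or $\fsl_3$ with its diagram automorphism. Its twisted affinization $\hat\fs\subset\hg$ has $\alpha_j$ as one of its two simple roots.

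The modes of the fermions in the $\mu$-twisted sector have real roots of $\hg$ as their weights. Let $\F^\mu$ be the twisted Fock module whose vacuum $|0\rangle$ is killed by all the modes of positive weight. Relative to $|0\rangle$, any other monomial has weight equal to minus a nonempty sum of positive roots that are not roots of $\hat\fs$.

The element $Q$ is $\mu$-invariant. Its zero mode on $L(\lambda)\otimes\F^\mu$ is odd, has square zero and preserves affine weights. Moreover, $[Q_{(0)},Y(u,z)]=Y(Q_{(0)}u,z)$ as a supercommutator. So its cohomology is a $\mu$-twisted module for $H(L_k\otimes\F,Q_{(0)})$. By Theorem \ref{known}(3), it is then a $\mu$-twisted module for the simple affine vertex algebra of $\fs$, at an admissible level with the same $p$ and $q$.

Let $v_\lambda$ be the highest weight vector of $L(\lambda)$. The vector $w=v_\lambda\otimes|0\rangle$ spans the highest weight space of the complex. So it defines a nonzero cohomology class, which is a highest weight vector for $\hat\fs$. Since $\alpha_j$ is simple, the fermionic parts of both $e_j$ and $f_j$ kill $|0\rangle$, by weight considerations. Therefore $[\hat e_j,\hat f_j]$ has the same eigenvalue on $w$ as $[e_j,f_j]$ has on $v_\lambda$. In other words, $n_{\alpha_j}$ takes the value $n_{\alpha_j}(\lambda)$ on the $\hat\fs$-weight of $w$.

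Suppose $\fs=\fsl_2^{\oplus d}$. By \cite{BDM}, the cyclically twisted modules are the untwisted modules for one tensor factor, the modes being related by $t\mapsto t^{1/d}$. Theorem \ref{known}(1) for $\fsl_2$ gives $n_{\alpha_j}(\lambda)\in\frac1q\Z\setminus\Z_{\le0}$.

Suppose $\fs=\fsl_3$. Lemma \ref{sl3} gives $n_{\alpha_j}(\lambda)\notin\Z_{\le0}$, and also $n_{\alpha_j}(\lambda)\in p+\frac2q\Z$ if $j\ne0$.

The congruences for $j=1,\dots,l$ say that $\lambda+\rho_0-p\rho_0\in\frac1q\bar P$. The inequalities hold for all $j$ and all $\lambda\in Z$, so Lemma \ref{simple} shows that every weight in $Z$ is regular dominant.
\end{proof}

For the converse we first need a single twisted module.

\begin{lemma}\label{one}
We have $0\in Z$, except when $\g$ is of type $A_{2l}$ and $p$ is even. In that case the highest weight $\varpi$ of the spin representation of $\g_0$ lies in $Z$.
\end{lemma}
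\begin{proof}
Put $n=p-h+1$. Let $E\subset N_k$ be the irreducible $\g$-module of highest weight $n\theta$ which generates $N_k$.

Suppose first that we are not in the exceptional case. We claim that $E$ has no nonzero $\g_0$-invariant functional. Such a functional would give a nonzero invariant function of degree $n$ on the minimal nilpotent orbit of $\g$. For the pairs
\[
(\g,\g_0)=(A_{2l-1},C_l),\quad(D_{l+1},B_l),\quad(E_6,F_4),\quad(D_4,G_2),
\]
the group of $\g_0$ has a dense orbit there \cite{BK}, so there is no such function. In type $A_{2l}$, the minimal orbit consists of the matrices $uv^t$ with $u^tv=0$. Its $SO_{2l+1}$-invariant functions are the polynomials in $(u^tu)(v^tv)$, which has degree $2$. Here $n=p-2l$ is odd, so the claim holds again.

Let $M$ be the irreducible $\hg$-module with highest weight $0$. For $u\in E$ we have $[a_m,Y(u,z)]=z^mY(au,z)$ on $M$. The matrix coefficient of $Y(u,z)$ between the highest weight vector and its dual is a $\g_0$-invariant functional of $u$, hence zero. The commutation relation and the irreducibility of $M$ now make all matrix coefficients vanish. Thus $E\subset\Ann M$, and $0\in Z$.

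Now let $\g=\fsl_{2l+1}$ and let $p$ be even. Then $q$ is odd, and $\kappa+1=(p+q)/q$ has odd numerator. So $0\in Z^\mu(L_{k+1})$ by the first part. Let $M=L(\varpi)$ at level $k$; its highest weight is regular dominant by \eqref{base}. Let $L$ be the standard level one module of highest weight $\varpi$, which is a twisted $L_1$-module \cite{L1}. The top space of $M\otimes L$ contains a $\g_0$-invariant vector $w\ne0$.

We show that $U(\hg)w$ is irreducible. Let $\Lambda$ be the affine highest weight of $M$, let $\Lambda'$ be the affine weight of $w$, and let $\hat\rho$ be the affine Weyl vector. Then $\eta_0=\Lambda'-\Lambda$ is an extremal weight of $L$. If $U(\hg)w$ is reducible, it has a singular vector of some weight $\Xi\ne\Lambda'$. By \eqref{KK}, $|\Xi+\hat\rho|^2=|\Lambda'+\hat\rho|^2$, and $\Lambda'-\Xi$ is a sum of positive roots that are integral for $\Lambda$. Since $M$ is irreducible, a singular vector of $M\otimes L$ has a nonzero component along the highest weight vector of $M$. So $\eta=\Xi-\Lambda$ is a weight of $L$. But
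\[
|\eta|^2-|\eta_0|^2=2(\Lambda'-\Xi,\Lambda+\hat\rho)>0,
\]
contradicting \cite[Proposition 11.4]{K}.

Hence the image of $N_{k+1}$ under the diagonal map $V^{k+1}\to V^k\otimes L_1$ annihilates $w$. The twisted $V^k\otimes L_1$-module $M\otimes L$ is irreducible, so by Lemma \ref{cancel} this image annihilates all of it. Since $L_1$ is simple, the density theorem shows that every ideal of $V^k\otimes L_1$ has the form $I\otimes L_1$. The annihilator of $M\otimes L$ is therefore $I\otimes L_1$ with $I=\Ann M\subset N_k$. We obtain a homomorphism
\begin{equation}\label{diag}
L_{k+1}\longrightarrow(V^k/I)\otimes L_1 .
\end{equation}

Suppose $I\ne N_k$. Then $E\not\subset I$, so $n\theta\in Z^1(V^k/I)$. This weight is not regular dominant, because $n_{-\theta+q\delta}(n\theta)=-n$. By Lemma \ref{simple}, $V^k/I$ has an untwisted highest weight module whose highest weight has $n_{\alpha_j}\in\Z_{\le0}$ for some $j$. All fundamental weights of $\widehat{\fsl}_{2l+1}$ have level one. Tensor this module with the $i$-th fundamental module, for some $i\ne j$. By \eqref{diag} we get a weight in $Z^1(L_{k+1})$ with $n_{\alpha_j}\in\Z_{\le0}$, contradicting Theorem \ref{known}(1). So $I=N_k$, and $\varpi\in Z$.
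\end{proof}

\begin{thm}\label{class}
Let $k=-h+p/q$ be admissible and let $\mu\ne1$ be a diagram automorphism. Then $L(\lambda)$ is a $\mu$-twisted $L_k$-module if and only if $\lambda\in\Adm$. The number of these modules is $q^l$ times the number of standard $\hg$-modules of level $p-h$. Their integral root systems form one $\tilde W$-orbit, and for each of them the finite parts of the integral roots span $\h_0^*$.
\end{thm}
\begin{proof}
The group $\tilde W$ acts on the cosets $C\in\h_0^*/\bar P$. The set of cosets meeting $Z$ is stable under this action. For $\Pi$ this is Lemma \ref{lift}. If $\alpha_i$ is integral on $C$, then $s_i\circ C=C$. If it is not, Lemma \ref{refl}(1) applies.

Since $\bar P+\kappa\bar P=\frac1q\bar P$, the translations in $\tilde W$ act transitively on the $q^l$ cosets contained in $(p-1)\rho_0+\frac1q\bar P$. One of these cosets meets $Z$ by Lemma \ref{one}, so all of them do. Proposition \ref{trans}(a) gives $\Adm\subset Z$, and Proposition \ref{nec} gives equality.

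The same operations are bijections between the sets $Z\cap C$. For $C=(p-1)\rho_0+\bar P$, this set is described by \eqref{base}. That condition does not involve $q$, and for $q=1$ it describes the standard modules of level $p-h$. Finally, all roots of $\g_0$ are integral on this coset, which gives the last assertion.
\end{proof}

\begin{rema}
For $\fsl_{2l+1}$ at level $-l-\frac12$ we obtain $2^l$ modules. Exactly two have a finite-dimensional top space, in agreement with \cite{Ka}.
\end{rema}

\section{Twisted modules for $L_\g(0,k)$: general automorphisms}

Now let $\g$ and $\mu$ be arbitrary, let $k$ be admissible, and let $V=L_k$. By Theorems \ref{known}(1) and \ref{class}, the set $Z=Z^\mu(L_k)$ is finite and consists of regular dominant weights. For each of them, the finite parts of the integral roots span $\h_0^*$.

\begin{thm}\label{ss}
Every module in the twisted category $\mathcal O$, that is, in $\CC_\emptyset$, is a direct sum of modules $L(\lambda)$ with $\lambda\in Z$.
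\end{thm}
\begin{proof}
We first show that $(\eta,\bar\beta)=0$ whenever $\lambda\in Z$, $\eta\in\Theta_\lambda$ and $\beta>0$ is integral for $\lambda$. We use induction on the height of $\beta$. If $\beta=\alpha_i$, this follows from Lemma \ref{refl}(3), because $s_i\circ\lambda$ is not regular dominant. Otherwise choose $i$ so that $s_i\beta$ has smaller height. If $\alpha_i$ is integral for $\lambda$, apply the induction hypothesis to $\alpha_i$ and $s_i\beta$. If it is not, apply it to $s_i\circ\lambda$, $s_i\eta$ and $s_i\beta$, using Lemma \ref{refl}(2). Thus $\Theta_\lambda=0$ for all $\lambda\in Z$, and $A_\emptyset\cong\C^Z$.

No $\xi\prec\lambda$ lies in $Z$, so every highest weight twisted $L_k$-module is irreducible. Let $w$ be a vector in an object of $\CC_\emptyset$. The space $U(\h_0\oplus\hn_+)w$ has a finite filtration by finitely generated $A_\emptyset$-modules. So $U(\hg)w$ has a finite filtration by modules $L(\lambda)$, $\lambda\in Z$. It remains to split an extension
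\[
0\to L(\lambda')\to W\to L(\lambda)\to0
\]
in $\CC_\emptyset$. Decompose $W$ into generalized weight spaces for $\h_0$ and $L(0)$.

Suppose the affine weight of $\lambda'$ is not strictly higher than that of $\lambda$. Then the generalized weight space for $\lambda$ is killed by $\hn_+$, so $\h_0$ acts semisimply on it. A lift of the highest weight vector of $L(\lambda)$ then generates a complement.

Otherwise there is a homomorphism $W\to M(\lambda')^\vee$ which is nonzero on $L(\lambda')$. Its image has no subquotient $L(\xi)$ with $\xi\prec\lambda'$. So the image equals $L(\lambda')$, and the extension splits.
\end{proof}

Fix $J$. Put $U=U(\fl_J)$, let $\fz$ be its center, and write $A=A_J=U/I$. A \emph{Harish-Chandra bimodule} is a finitely generated $U$-bimodule whose adjoint action is a sum of finite-dimensional irreducible modules. Call it \emph{regular} if the right action of $\fz$ is locally finite and involves only regular central characters.

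For each regular central character $\chi$, choose a weight $\lambda_\chi$ that has central character $\chi$ and is regular dominant for $\fl_J$. Let $R_\chi$ be the completion of $S(\h_0)$ at $\lambda_\chi$. By regularity, it is also the completion of $\fz$ at $\chi$. Let $\hat M_\chi$ be the $U$-module induced from $R_\chi$, and set
\[
T(X)=\bigoplus\nolimits_\chi X\otimes_U\hat M_\chi .
\]

\begin{lemma}[cf.\ \cite{BG,S}]\label{HC}
\begin{enumerate}
\item[(1)] On regular Harish-Chandra bimodules, $T$ is exact and kills no nonzero object.
\item[(2)] If $\lambda\in Z$ and $E$ is a finite-dimensional semisimple $\fl_J$-module, then all central characters occurring in $\bar L(\lambda)\otimes E$ are regular.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $U_\chi=U/U\ker\chi$. By \cite[Theorem 5.9]{BG}, the functor $X\mapsto X\otimes_U\bar M(\lambda_\chi)$ is exact and faithful on Harish-Chandra bimodules with right central character $\chi$. Each such $X$ is a quotient of some $E\otimes U_\chi$, so $\Tor_1^{U_\chi}(X,\bar M(\lambda_\chi))=0$. Both $\hat U=U\otimes_\fz R_\chi$ and $\hat M_\chi$ are flat over $R_\chi$, so $\Tor_1^{\hat U}(X,\hat M_\chi)=0$ as well. The general case follows by filtering by powers of $\ker\chi$.

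(2) Since $\lambda$ is regular dominant, the Weyl numerator of the character of $\bar L(\lambda)$ is anti-invariant under the integral Weyl group \cite{J}. So is its product with the character of $E$. A singular weight in this coset of the weight lattice is fixed by an integral reflection, and therefore does not occur in the product.
\end{proof}

\begin{thm}\label{zhu}
Let $k$ be admissible and let $g$ be any automorphism of $\g$. Then
\[
A_g(L_k)\cong\prod\nolimits_\chi U(\fl_g)/I_\chi .
\]
Here $\chi$ runs over the distinct central characters of the modules $\bar L(\lambda)$, $\lambda\in Z$, and $I_\chi$ is the maximal ideal with central character $\chi$.
\end{thm}
\begin{proof}
By Proposition \ref{reduce}, we may work with $A=A_J$. By Duflo's theorem \cite{D}, the primitive ideals containing $I$ are the annihilators of the $\bar L(\lambda)$, $\lambda\in Z$. Since $U$ is a Noetherian Jacobson ring, $I$ contains a product of these ideals. So $A=\prod_\chi A_\chi$ according to generalized central characters, and each $A_\chi$ is a nonzero regular Harish-Chandra bimodule.

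The $A$-module $N=T(A_\chi)=\hat M_\chi/I\hat M_\chi$ satisfies $S_J(N)\in\CC_\emptyset$. By Theorem \ref{ss} and \eqref{S}, $N$ is semisimple. Being a nonzero quotient of $\hat M_\chi$, it has a unique maximal submodule, so it is irreducible. By Lemma \ref{HC}(1), $A_\chi$ is an irreducible bimodule, that is, a simple algebra.
\end{proof}

\begin{thm}\label{equiv}
Let $k$ be admissible and let $g$ be any automorphism of $\g$. Then $\Omega_g$ is an equivalence from the category of all lower bounded $g$-twisted $L_k$-modules to the category of all $A_g(L_k)$-modules. Its inverse is $S_J$.
\end{thm}
\begin{proof}
By Proposition \ref{reduce}, we may assume that $g$ has finite order. We work in $\CC_J$ with the grading defined by $g$, and write $\Omega=\Omega_J$.

\emph{Step 1: every $W\in\CC_J$ is generated by $\Omega(W)$.} Fix $d\ge0$. Let $B=\bigoplus_{j\le d}B_j$ be the quotient of $U(\hp_J)/(K-k)$ by its part of degree greater than $d$. Let $\PP$ be the largest twisted $L_k$-module quotient of $U(\hg)\otimes_{U(\hp_J)}B$. Every $W\in\CC_J$ is a sum of images of such modules, so it is enough to treat $\PP$.

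Right multiplication by $\fl_J$ on $B$ makes each graded piece of $\PP$ a Harish-Chandra bimodule. We check that these are regular. Filter $\PP$ by the submodules generated by $\bigoplus_{j'\ge j}B_{j'}$. In the $j$-th quotient, the image of $B_j=U\otimes U(\hu_J)_j$ is killed by $\hu_J$. So this image is a quotient of $A\otimes U(\hu_J)_j$. By Theorem \ref{zhu}, the right module $A$ embeds in a product of copies of the duals of the $\bar L(\lambda)$, $\lambda\in Z$. By Lemma \ref{HC}(2), the right action of $\fz$ on $A\otimes U(\hu_J)_j$ has only finitely many generalized central characters, all regular. The same therefore holds for $\PP$.

Apply $T$ degree by degree. The result $T(\PP)$ lies in $\CC_\emptyset$, so by Theorem \ref{ss} it is generated by $\Omega(T(\PP))$. In each degree, $\Omega(\PP)$ is the kernel of a bimodule map from $\PP$ to a finite sum of bimodules $(\hu_J)_j^*\otimes\PP$. Also in each degree, the submodule generated by $\Omega(\PP)$ is the image of a bimodule map $U(\hu_J^-)\otimes\Omega(\PP)\to\PP$. The functor $T$ is exact and commutes with tensoring by finite-dimensional modules, so it commutes with both constructions. It therefore kills $\PP/U(\hg)\Omega(\PP)$. By Lemma \ref{HC}(1), this quotient is zero.

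\emph{Step 2: the natural map $\iota:\Omega(W)\to W/\hu_J^-W$ is bijective.} It is surjective by Step 1. The operator $L(0)$ acts on $\Omega(W)$ through the center of $A$. By Theorem \ref{zhu}, it acts semisimply with finitely many eigenvalues. So $W$ is graded by eigenvalues of $L(0)$ whose real parts are bounded below. Its graded dual $W'$ is then a lower bounded $g^{-1}$-twisted $L_k$-module \cite{DLM}, with $\langle a_mw',w\rangle=-\langle w',a_{-m}w\rangle$. The graded dual of $\iota$ is the corresponding map for $W'$, which is surjective by Step 1 for $g^{-1}$. Hence $\iota$ is injective.

\emph{Step 3.} By Step 2 and \eqref{S}, $\Omega(S_J(N))=N$ for every $A$-module $N$. The map $S_J(\Omega(W))\to W$ is surjective by Step 1, and it is bijective on $\Omega$. Its kernel is a lower bounded module with $\Omega=0$, so the kernel is zero.
\end{proof}

In particular, every lower bounded module with finite-dimensional $\Omega_g$ is completely reducible. For the whole category we have the following criterion. Its first case contains the complete reducibility theorem of \cite{Y}.

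\begin{cor}\label{crit}
Let $k=-h^\vee+p/q$ be admissible. All lower bounded $g$-twisted $L_k$-modules are completely reducible if and only if one of the following holds:
\begin{enumerate}
\item[(1)] $q=1$;
\item[(2)] $\fl_g$ is abelian;
\item[(3)] all roots of $\fl_g$ are real roots of $\hg$ of the shortest length, and either $\mu=1$ and $q=r^\vee>1$, or $\hg$ is of type $A_{2l}^{(2)}$ and $q=2$.
\end{enumerate}
\end{cor}
\begin{proof}
A semisimple Artinian $\C$-algebra of at most countable dimension is finite-dimensional. So by Theorems \ref{zhu} and \ref{equiv}, the category is semisimple if and only if all the $\bar L(\lambda)$, $\lambda\in Z$, are finite-dimensional. This means that every root $\beta$ of $\fl_J$ is integral for every $\lambda\in Z$.

The integral root systems form a $\tilde W$-orbit, so such a root must satisfy $\langle\bar P,\bar\beta^\vee\rangle\subset q\Z$. The group $\langle\bar P,\bar\beta^\vee\rangle$ is $r^\vee\Z$ for short roots when $\mu=1$. It is $2\Z$ for the shortest roots of $A_{2l}^{(2)}$, and it is $\Z$ in all other cases. This proves necessity.

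Conversely, in cases (1) and (3), every root in $\tilde W\beta$ is integral for the weight $0$ when $\mu=1$, and on the coset $(p-1)\rho_0+\bar P$ when $\mu\ne1$. In case (2) there are no roots to check.
\end{proof}

The restriction to admissible levels in Theorem \ref{ss} cannot be relaxed.

\begin{prop}\label{sharp}
Let $k\ne-h^\vee$ be non-admissible and let $\mu=1$. Then the category $\CC_\emptyset$ for $L_k$ is not semisimple. Consequently, $\CC_g(L_k)$ is not semisimple for any inner automorphism $g$.
\end{prop}
\begin{proof}
If $\kappa\notin\Q$, then $V^k$ is simple by \eqref{KK}. So $A_\emptyset=S(\h)$, which has non-semisimple modules.

If $\kappa\in\Q$, then $0\in Z^1(L_k)$ is not regular dominant. Lemma \ref{simple} gives $\lambda\in Z^1(L_k)$ and $i$ with $n=n_{\alpha_i}(\lambda)\in\Z_{\le0}$. Let $U_\chi$ be the quotient of $U(\fl_{\{i\}})$ by the central character of $\bar M(\lambda)$. By Lemma \ref{refl}(1), $N=U_\chi/U_\chi e_i$ is an $A_{\{i\}}$-module, and $S_{\{i\}}(N)\in\CC_\emptyset$. The module $N$ is not semisimple. If $n<0$, it has the reducible Verma module $\bar M(s_i\circ\lambda)$ as a quotient. If $n=0$, then $\alpha_i^\vee$ has a Jordan block of size two on it. Hence $S_{\{i\}}(N)$ is not semisimple.

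The last assertion follows because $\CC_\emptyset\subset\CC_J$ for every $J$.
\end{proof}

\begin{rema}
Conjecture 6.8 of \cite{Y} predicts that multiplying an automorphism by an inner automorphism preserves both the set of irreducible lower bounded twisted modules, up to bijection, and the twisted Zhu's algebra. Neither part holds as stated.

Let $\g=\fsl_2$ and let $\varphi$ be an inner automorphism of order two. Then $\fl_\varphi$ is abelian, so $A_\varphi(L_k)=\C^Z$. For $k=1$ this algebra is $\C^2$, while the untwisted algebra is $\C\times M_2(\C)$. For $k=-\frac12$ we have $Z=\{0,1,-\frac12,-\frac32\}$, in units of the fundamental weight. So there are four irreducible lower bounded $\varphi$-twisted modules. The untwisted algebra is $\C\times M_2(\C)\times U(\fsl_2)/I_\chi$, with the last factor infinite-dimensional. There are thus infinitely many irreducible lower bounded untwisted modules, and exactly two of them are grading-restricted.

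For affine vertex operator algebras, Proposition \ref{reduce} shows what remains true. The category $\CC_g(L_k)$ and the algebra $A_g(L_k)$ do not depend on the unipotent part of $g$, and the twisted category $\mathcal O$ depends only on the outer class of $g$.
\end{rema}

\end{document}
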